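\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\pol}{\operatorname{pol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
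\newcommand{\m}{\setminus}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\bX}{\mathbb X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Polar degree and arbitrary hyperplanes]
{Polar degree and vanishing cycles\\ for arbitrary hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S30, 32S50, 14C17, 14E05}
\keywords{polar degree, vanishing cycles, special points, homaloidal hypersurfaces}

\begin{abstract}
We show that every hyperplane splits the polar degree of a projective hypersurface into non-negative local terms, of three types. This removes the admissibility hypothesis from a theorem of Siersma and Tib\u ar. We also prove that the lower bounds given by special points add up along any line which is not the closure of a stratum. As an application, the singular locus of a singular homaloidal hypersurface in $\bP^n$, $n\ge 3$, is connected and of positive dimension, with exactly one exception for each $n$.
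\end{abstract}

\maketitle

\section{Introduction}

Let $V=\{f=0\}\subset\bP^n$, $n\ge2$, be defined by a complex homogeneous polynomial of degree $d$. Its \emph{polar degree} $\pol(V)$ is the number of points in a general fibre of
\[ \varphi:=\grad f:\bP^n\dashrightarrow\check\bP^n, \]
and $V$ is \emph{homaloidal} if $\pol(V)=1$, see \cite{Do, EKP, CRS}. By a theorem of Dimca and Papadima \cite{DP}, for a general hyperplane $\cH_{\gen}$ the reduced homology of $V\m\cH_{\gen}$ lives in degree $n-1$, and
\begin{equation}\label{eq:DP}
\pol(V)=b_{n-1}(V\m\cH_{\gen})=(-1)^n\chi\bigl(\bP^n\m(V\cup\cH_{\gen})\bigr).
\end{equation}
In particular $\pol(V)$ does not depend on the multiplicities of the factors of $f$.

Lower bounds come from special hyperplanes. If $V$ has only isolated singularities and is not a cone, Huh \cite{Huh} proved that $\pol(V)\ge\mu_p^{\langle n-2\rangle}(V)$, the Milnor number of a general hyperplane section through a singular point $p$. He deduced the Dimca--Papadima conjecture: for $n\ge3$, the smooth quadric is the only homaloidal hypersurface with at most isolated singularities. His bound is also used in the classification of polar degree $2$ in \cite{SST}.

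Siersma and Tib\u ar \cite{ST1} treated arbitrary singular loci. For a hyperplane $\cH=\{\ell=0\}$, let $\Sigma(\cH)\subset V\cap\cH$ be the set of points where $\cH$ is not transversal to the Whitney strata of $V$, and let $P:=f/\ell^d$, a polynomial on $\bC^n=\bP^n\m\cH$. They call $\cH$ \emph{admissible} if:
\begin{center}
(i) $\Sigma(\cH)$ is finite,\qquad and \qquad (ii) $\Sing P\m V$ is finite.
\end{center}

\noindent\textbf{Theorem} \cite[Theorem 5.4]{ST1}. \emph{If $\cH$ is admissible, then}
\begin{equation}\label{eq:ST}
\pol(V)=\alpha(V,\cH)+\beta(V,\cH).
\end{equation}

Here $\alpha(V,\cH)$ is the sum of the Milnor--L\^e numbers $\alpha_p(V,\cH)$ of a local equation of $\cH$ on $V$, over $p\in\Sigma(\cH)$. The term $\beta(V,\cH)$ is the sum of the Milnor numbers of $P$ and of its polar multiplicities at infinity $\lambda(p,t)$, outside the zero fibre. For a general hyperplane through $p$, the number $\alpha_p(V,\cH)$ is the Milnor number $\alpha_p(V)$ of the complex link of $V$ at $p$. The point $p$ is \emph{special} if $\alpha_p(V)>0$. Formula \eqref{eq:ST} gives, when $V$ is not a cone,
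\begin{equation}\label{eq:max}
\pol(V)\ge\max_p\alpha_p(V).
\end{equation}
It follows that the isolated singular points of a homaloidal hypersurface are of type $A_k$, see \cite{ST1, ST2}. One cannot add the contributions of several points in this way, since there may be no admissible hyperplane through two given special points \cite[Remark 4.3]{ST1}.

\medskip

In this paper we remove both conditions (i) and (ii). Theorem \ref{t:main} shows that for \emph{every} hyperplane $\cH$, even one contained in $V$,
\begin{equation}\label{eq:main}
\pol(V)=\hat\alpha(V,\cH)+\hat\beta(V,\cH)+\hat\gamma(V,\cH),
\end{equation}
where each term is a finite sum of non-negative local polar multiplicities and counts vanishing cycles (Proposition \ref{p:meaning}). For admissible $\cH$ we recover \eqref{eq:ST}, summand by summand. Two modifications occur in general. The number $\alpha(V,\cH)$ may exceed $\pol(V)$, and one has to remove from it the part carried by the critical curves of $P$. Moreover there is a third type of vanishing cycles, located on the axis of a general pencil through $\cH$. The middle term has the intrinsic expression
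\[ \hat\beta(V,\cH)=\sum_{t\ne0}\bigl(\pol(X_{\gen})-\pol(X_t)\bigr),\qquad X_t:=\{f=t\ell^d\}. \]

We then study the relations between local vanishing cycles which appear when (ii) fails. This allows us to replace the maximum in \eqref{eq:max} by a sum. Theorem \ref{t:line} says that \emph{if $V$ is not a cone, and if $L$ is any line which is not the closure of a stratum of $V$, then}
\begin{equation}\label{eq:line}
\pol(V)\ge\sum_{p\in L\cap V}\alpha_p(V).
\end{equation}
The hypothesis on $L$ excludes finitely many lines. The inequality can fail for these lines, and it can fail for planes (Example \ref{ex:sharp}). It improves Huh's bound as well: for $n\ge3$, any two isolated singular points $p\ne q$ satisfy $\pol(V)\ge\mu_p^{\langle n-2\rangle}(V)+\mu_q^{\langle n-2\rangle}(V)$.

In the last section we use both results to extend Huh's classification to arbitrary singular loci. By Theorem \ref{t:homaloidal}, \emph{for $n\ge3$ the only homaloidal hypersurface whose singular locus has an isolated point, or is disconnected, is $x_0(x_1^2+\cdots+x_n^2)=0$.}

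\medskip

Let us indicate the origin of the methods. The proof of \eqref{eq:main} counts the poles of one function on the generic affine polar curve of $P$, cf.\ \cite{Ti}. Maxim and Tib\u ar \cite{MT} used this curve in a similar way to follow the Morse points of a linear Morsification, and our affine local terms are their Morse indices; see also \cite{MRW}. The proof of \eqref{eq:line} uses cohomology with generic rank one coefficients. Its localization at the points of non-transversality is an idea from the theory of Alexander invariants \cite{Li, Mx}.

\section{The polar curve of an arbitrary hyperplane}\label{s:polar}

\subsection{The fibres of the gradient map.}

We endow $V$ with its canonical Whitney stratification, with connected strata. The polynomial $f$ need not be reduced until \S\ref{ss:compare}. Let $U:=\bP^n\m V$, and let $\bG\subset\bP^n\times\check\bP^n$ be the closure of the graph of $\varphi_{|U}$.

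Let $g$ be a local equation of $V$. We use two standard facts about it. The first is the \L ojasiewicz inequality $\|\nabla g\|\ge c|g|^\vartheta$, for some $\vartheta<1$. The second is Thom's condition (a$_g$), which holds for any Whitney stratification \cite{BMM}: a limit at $x\in V$ of tangent hyperplanes to the levels of $g$ contains the tangent space to the stratum of $x$. Together they show that if $(x,\cH)\in\bG$ and $x\in V$, then $x\in\Sigma(\cH)$. For $x\in U$, Euler's relation shows that $\varphi(x)=\cH$ if and only if $x\notin\cH$ and $x$ is a critical point of $P$. Thus:
\begin{equation}\label{eq:fibre}
(x,\cH)\in\bG\ \Longrightarrow\ x\in(\Sing P\m V)\cup\Sigma(\cH).
\end{equation}

\begin{lemma}\label{l:contact}
Let $T\subset\check\bP^n$ be irreducible of codimension $c\ge1$, and let $\cH\in T$ be general. Let $L_\cH\subset\bP^n$ be the linear space of dimension $c-1$ dual to the projective tangent space of $T$ at $\cH$. Then $\Sigma(\cH)\subset L_\cH$, and the Hessian of $P$ has corank at most $c$ at every point of $\Sing P\m V$.
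\end{lemma}

\begin{proof}
The form $\langle x,\dd\xi\rangle$ vanishes on the conormal bundle of each stratum. Partition the part of these bundles lying over $T$ into finitely many smooth varieties. By generic smoothness, they map submersively to $T$ at all their points over $\cH$. Hence every $x\in\Sigma(\cH)$ annihilates the tangent space of $T$.

The same argument for $\varphi^{-1}(T)\cap U$ gives $\rank\dd_x\varphi\ge n-c$ at every $x\in\Sing P\m V$. At such a point, $\dd_x\varphi$ is a non-zero multiple of the Hessian of $P$.
\end{proof}

\subsection{A function on the polar curve.}

Fix any hyperplane $\cH=\{\ell=0\}$. We assume that $P$ is not constant; otherwise $V=\cH$ and all the terms of \eqref{eq:main} are zero. Let $m$ be a general linear form, and set
\[ A:=\{\ell=m=0\},\qquad u:=m/\ell,\qquad y:=\ell/m,\qquad g:=f/m^d=P/u^d. \]
Let $\Gamma\subset\bP^n$ be the closure of
\[ \{x\in\bC^n\m\Sing P\mid \dd_xP\in\bC\cdot\dd u\}. \]
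This set is a general fibre of the map $[\dd P]:\bC^n\m\Sing P\to\check\bP^{n-1}$. So $\Gamma$ is a reduced curve or is empty, and it has no component in a proper algebraic subset given in advance, such as $V$.

A \emph{branch} is a point $b$ of the normalization of $\Gamma$. We denote its centre by $x(b)\in\bP^n$, and we put $a_b:=\max(0,-\ord_bu)$. Define rational functions $\kappa$ and $\omega$ on $\Gamma$ by
\[ \dd_xP=\kappa(x)\,\dd u,\qquad \omega:=d\cdot\frac P\kappa-u. \]
For $\e\ne0$, a point $x\in U\m\cH$ satisfies $\varphi(x)=[\ell+\e m]$ if and only if it is a critical point of $P/(1+\e u)^d$. This means that $x\in\Gamma\m\Sing P$ and $\omega(x)=1/\e$. Taking $\e$ general, we obtain:
\begin{equation}\label{eq:poles}
\pol(V)=\text{the number of poles of $\omega$, counted with multiplicities.}
\end{equation}
If $b$ is a pole of $\omega$, then $(x(b),\cH)\in\bG$, so \eqref{eq:fibre} applies to $x(b)$. The next lemma controls these poles without any transversality assumption.

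\begin{lemma}\label{l:poles}
Let $m$ be general, and let $b$ be a pole of $\omega$.
\begin{itemize}
\item[(a)] If $a_b>0$, then $\ord_bg>0$.
\item[(b)] If $x(b)\notin A$, then $P(b)\in\cB_0\cup\{0,\infty\}$, for a finite set $\cB_0\subset\bC^*$ independent of $m$.
\item[(c)] If $x(b)\in A$, then $P(b)\in\bC^*$, and $P(b)$ is a non-constant algebraic function of $m$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\omega$ has a pole, $\varphi$ is dominant. Take $\ell=x_0$, and write the hyperplanes near $\cH$ as $x_0+\sum_{i\ge1}\xi_ix_i=0$. Through $\varphi$, the function field of $\bP^n$ is a finite extension of $\bC(\xi)$. Let $z\in\bC^{n+1}$ be the representative of $x\in\bP^n$ such that $z_0+\sum\xi_iz_i=1$, where $\xi=\varphi(x)$, and let $F:=f(z)$. By Euler's relation $\nabla f(z)/f(z)=d\cdot(1,\xi)$, and therefore
\begin{equation}\label{eq:dF}
\dd\log F=-d\sum_{i\ge1}z_i\,\dd\xi_i .
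\end{equation}

Blow up the point $\cH\in\check\bP^n$, and use the chart $\xi=\e(v_1,\dots,v_{n-1},1)$. Adding a multiple of $\ell$ to $m$ does not affect the statement, so we may take $m=\sum_{1\le i<n}v_ix_i+x_n$. Let $N$ be the normalization of the blow-up in the function field of $\bP^n$. For general $v$, the preimage in $N$ of the line $v=\mathrm{const}$ is birational to the union of the components of $\Gamma$ on which $\omega$ is not constant, and $\e=1/\omega$ on it.

The pole $b$ thus corresponds to a general point of one of the finitely many components of $\{\e=0\}\subset N$. There $N$ has local coordinates $(w,v)$ such that
\[ \e=w^k,\qquad F=w^jG(w,v), \]
with $k\ge1$, $j\in\mathbb Z$, and $G$ a unit. The branch $b$ is $v=\mathrm{const}$. By \eqref{eq:dF},
\begin{equation}\label{eq:z}
\e z_i=-\frac{\partial_{v_i}\log G}{d}\quad(1\le i<n),\qquad
\e\,m(z)=-\frac{j+w\,\partial_w\log G}{dk},
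\end{equation}
and $z_0=1-\e\,m(z)$. In particular $\e z$ and $z_0$ are bounded. Note that $P=F/z_0^d$.

If $j\ne0$, then $\e\,m(z)$ has a non-zero limit, while $\e z_0\to0$. So $x(b)\in\cH\m A$. Then $x(b)\in V$ by \eqref{eq:fibre}, and $\ord_bg>0$. Moreover $P(b)=0$ if $j>0$, and $P(b)=\infty$ if $j<0$.

If $j=0$, then $z_0\to1$ and $P(b)=G(0,v)\in\bC^*$. Hence $\ord_bg=da_b$ whenever $a_b>0$, which completes (a). If $G(0,v)$ is not constant, then some $\e z_i$ has a non-zero limit, while $\e z_0$ and $\e\,m(z)$ tend to $0$. So $x(b)\in A$. If $G(0,v)$ is a constant $t$, we put $t$ in $\cB_0$. By \eqref{eq:dF}, $G$ is not constant, so $G=t+w^rG_1$, with $G_1$ a unit at our general point. By \eqref{eq:z}, $\e\,m(z)$ has order $r$ in $w$, and each $\e z_i$ with $1\le i<n$ has order at least $r$. So $x(b)\notin A$.
\end{proof}

\section{Quantization without admissibility}\label{s:quant}

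\subsection{The local numbers.}

For a branch $b$ such that $P(b)$ is finite, set
\[ \nu_b:=\max(0,\ \ord_b\kappa-a_b). \]
If $a_b>0$ and $P(b)=t\in\bC$, then $\ord_b\kappa=\ord_b(P-t)+a_b$, and so $\nu_b=\ord_b(P-t)$.

\begin{definition}\label{d:numbers}
For $p\in\cH$, let $\hat\alpha_p$ be the sum of the $a_b$ over the branches with $x(b)=p$ and $\ord_bg>0$. For $t\in\bC^*$, let $\hat\beta_t$ be the sum of the $\nu_b$ over the branches with $P(b)=t$ and $x(b)\notin A$. Let $\hat\gamma_t$ be the same sum over the branches with $P(b)=t$ and $x(b)\in A$. We set
\[ \hat\alpha(V,\cH):=\sum_p\hat\alpha_p,\qquad
\hat\beta(V,\cH):=\sum_{t\ne0}\hat\beta_t,\qquad
\hat\gamma(V,\cH):=\sum_{t\ne0}\hat\gamma_t . \]
\end{definition}

The three totals are constructible functions of $m$, hence do not depend on the general $m$. Away from the axis $A$, the local terms are familiar intersection multiplicities:
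\begin{itemize}
\item If $p\in(V\cap\cH)\m A$, then $\hat\alpha_p=\inter_p(\Gamma,\cH)$.
\item A point $x\in\Sing P\m V$ contributes to $\hat\beta$ the number
\[ \nu_x:=\inter_x(\Gamma,\{P=P(x)\})-\inter_x(\Gamma,\{u=u(x)\}). \]
This is the number of Morse points of $P-\e u$ which tend to $x$ as $\e\to0$, cf.\ \cite{MT}.
\item A point $p\in\cH\m A$ contributes to $\hat\beta_t$ the number
\[ \lambda(p,t):=\sum_{x(b)=p,\ P(b)=t}\ord_b(P-t). \]
This is the intersection multiplicity at $(p,t)$ of the polar curve with the fibre over $t$, in the closure of the graph of $P$.
\end{itemize}

\begin{theorem}\label{t:main}
For any hypersurface $V\subset\bP^n$ and any hyperplane $\cH$,
\[ \pol(V)=\hat\alpha(V,\cH)+\hat\beta(V,\cH)+\hat\gamma(V,\cH). \]
The non-zero local terms of $\hat\alpha$ are located on $\Sigma(\cH)$, those of $\hat\beta$ on $(\Sing P\m V)\cup\Sigma(\cH)$, and those of $\hat\gamma$ on $\Sigma(\cH)\cap A$.
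\end{theorem}

\begin{proof}
We compute the pole order of $\omega$ at each branch $b$.

Suppose that $P(b)\in\bC^*$. If $a_b=0$, the pole order is $\max(0,\ord_b\kappa)=\nu_b$. If $a_b>0$, then $\ord_b\kappa>a_b$, so the pole order is $\ord_b\kappa=a_b+\nu_b$; in this case $\ord_bg>0$.

Suppose that $P(b)\in\{0,\infty\}$, and let $s:=\ord_bP\ne0$. On the branch we have $P/\kappa=\dd u/\dd\log P$. If $a_b=0$, then $\omega$ has no pole. If $a_b>0$, then
\[ \omega=-\Bigl(\frac{da_b+s}{s}+o(1)\Bigr)u,\qquad\text{where } da_b+s=\ord_bg . \]
So the pole order is $a_b$ if $\ord_bg\ne0$. By Lemma \ref{l:poles}(a), the case $\ord_bg<0$ does not occur, and there is no pole if $\ord_bg=0$.

The formula now follows from \eqref{eq:poles}. Every branch which contributes is a pole of $\omega$, so the last assertion follows from \eqref{eq:fibre}.
\end{proof}

\subsection{The three types of vanishing cycles.}

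Recall that $X_t=\{f=t\ell^d\}$, and let $\cB\subset\bC$ be the finite set of values $t$ such that $\pol(X_t)\ne\pol(X_{\gen})$. Let $K:=\{u=c\}\subset\bC^n$ with $c$ general, and let $F_t:=P^{-1}(t)$. The cycles of the fibres of $P$ on $\bC^n\m K$ which vanish at the value $t$ are counted by
\[ \delta_t:=(-1)^{n-1}\bigl(\chi(F_{\gen}\m K)-\chi(F_t\m K)\bigr). \]

\begin{proposition}\label{p:meaning}\
\begin{itemize}
\item[(a)] For small $\eta\ne0$, the critical points of $g_{|\{y=\eta\}}$ outside $\Sing P$ are Morse points, and $\hat\alpha(V,\cH)$ is the number of those whose critical value tends to $0$ with $\eta$.
\item[(b)] For all $t\ne0$,
\[ \hat\beta_t=\pol(X_{\gen})-\pol(X_t)=b_{n-1}(X_{\gen}\m\cH_{\gen})-b_{n-1}(X_t\m\cH_{\gen}). \]
\item[(c)] $\hat\gamma(V,\cH)$ is the sum of the $\delta_t$ over $t\notin\{0\}\cup\cB\cup P(\Gamma\cap K)$.
\end{itemize}
\end{proposition}

\begin{proof}
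(a) These critical points are the transversal intersections of $\{y=\eta\}$ with the reduced curve $\Gamma$. Exactly $a_b$ of them tend to the branch $b$.

(b) For $t\in\bC$ let $\Lambda_t:=\sum_{P(b)=t}\nu_b$. Replacing $f$ by $f-s\ell^d$ changes neither $\Gamma$ nor $\kappa$, and it preserves the condition $\ord_bg>0$ when $a_b>0$. So if $m$ is general for $X_s$, Theorem \ref{t:main} gives
\begin{equation}\label{eq:Xs}
\pol(X_s)+\Lambda_s=\hat\alpha(V,\cH)+\sum_{t\in\bC}\Lambda_t .
\end{equation}
Choose $m$ general for all the $X_s$ with $s\in\cB':=\cB\cup\cB_0\cup\{0\}$, and for $\pol(V)+2$ further values of $s$. At most $\pol(V)+1$ of the $\Lambda_t$ are non-zero, so $\Lambda_s=0$ for one of these further values. Hence the right side of \eqref{eq:Xs} equals $\pol(X_{\gen})$, and $\Lambda_t=\pol(X_{\gen})-\pol(X_t)$ for $t\in\cB'$.

For general $m$, Lemma \ref{l:poles} shows that $\Lambda_t=\hat\beta_t$ if $t\in\cB'\m\{0\}$, and that $\hat\beta_t=0$ if $t\notin\cB'$. This proves the first equality, and the second is \eqref{eq:DP}.

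(c) Apply Theorem \ref{t:main} to $f\ell$. This does not change $P$, and it replaces $g$ by $gy$. We have seen that $\ord_bg\ge0$ whenever $a_b>0$, so now all the poles of $u$ count in $\hat\alpha$. Using \eqref{eq:DP} and $\chi(\bC^*)=0$, we get
\[ \#(\Gamma\cap K)+\hat\beta(V,\cH)+\hat\gamma(V,\cH)=\pol(V\cup\cH)=\sum_{t\ne0}\delta_t. \]
The hyperplane $\overline K$ is general for $X_t\cup\cH$ when $t\in\cB$, and also when $t$ is general. Since $X_t\cap\cH$ does not depend on $t$, part (b) gives $\delta_t=\hat\beta_t$ for $t\in\cB\m\{0\}$.

Let $t\in P(\Gamma\cap K)$. As $c$ is general, $t$ avoids any given finite set depending only on $m$. So $t\notin\cB\cup\{0\}$, the fibre $F_t$ is smooth, the function $u_{|F_t}$ has only Morse points, and $A$ is transversal in $\cH$ to the strata of $X_t\cup\cH$ contained in $\cH$. The last property makes $u_{|F_t}$ locally trivial at infinity. Comparing its level $c$ with a general level gives $\delta_t=\#(\Gamma\cap K\cap F_t)$. Subtracting these two contributions proves (c).
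\end{proof}

\subsection{Isolated points of non-transversality.}\label{ss:compare}

From now on $f$ is reduced. Let $p$ be an isolated point of $\Sigma(\cH)$, so that $p\notin A$. The local polar locus $\Gamma(y,g)$, the closure of $\{\dd y\wedge\dd g=0\}\m V$, meets $\cH$ only at $p$. It has dimension at most $1$, and the Milnor--L\^e number is $\alpha_p(V,\cH)=\inter_p(\Gamma(y,g),\cH)$, where the components are counted with their multiplicities \cite[\S5.1]{ST1}.

Outside $V\cup\cH$ this locus is defined by $\dd u\wedge\dd P=0$. Its components are therefore those of $\Gamma$, and the closures $C$ of the curves in $\Sing P\m V$. The multiplicity of $C$ is the transversal Milnor number $\mu_C$ of $P$. Hence
\begin{equation}\label{eq:compare}
\hat\alpha_p=\alpha_p(V,\cH)-\sum_C\mu_C\cdot\inter_p(C,\cH).
\end{equation}

If $\Sigma(\cH)$ is finite, then it misses $A$, and so $\hat\gamma(V,\cH)=0$. If $\cH$ is admissible, then in addition $\hat\alpha_p=\alpha_p(V,\cH)$, the $\nu_x$ are the Milnor numbers of $P$, and the $\lambda(p,t)$ are those of \cite{ST1}. Theorem \ref{t:main} then reduces to \eqref{eq:ST}. In general we get a bound whose hypothesis is purely local.

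\begin{corollary}
Let $\cH$ be any hyperplane, and let $p_1,\dots,p_r$ be isolated points of $\Sigma(\cH)$. Assume that at each $p_i$ the \L ojasiewicz inequality holds with an exponent $\vartheta<1-1/d$. Then $\pol(V)\ge\sum_i\alpha_{p_i}(V,\cH)$.
\end{corollary}

\begin{proof}
On a curve $C$ as above we have $g=ty^d$ with $t\ne0$, and $\nabla g=d\,t\,y^{d-1}\nabla y$. So $\|\nabla g\|$ is comparable to $|g|^{1-1/d}$ on $C$. Hence no such curve passes through $p_i$, and $\hat\alpha_{p_i}=\alpha_{p_i}(V,\cH)$.
\end{proof}

The hypothesis holds, for instance, at ordinary points and at normal crossings of multiplicity less than $d$.

\begin{example}[$\alpha$ must be corrected]
Let $f=\prod_{i=1}^k(x_0x_1-x_2^2-ix_0^2)$ and $\cH=\{x_0=0\}\subset\bP^2$. Then $\Sigma(\cH)$ is one point, and $\alpha(V,\cH)=2k-1$. The set $\Sing P\m V$ consists of $k-1$ parabolas, and $\Gamma$ is a line which crosses each of them once. We get $\hat\alpha=1$, $\hat\beta=k-1$, and $\pol(V)=k$. For $k\ge2$ this is less than $\alpha(V,\cH)$.
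\end{example}

\begin{example}[The third type occurs]
Let $f=x_1^2x_3^2+2x_0^2x_1x_2$ and $\cH=\{x_0=0\}\subset\bP^3$. For $u=c_1x_1+x_2+c_3x_3$, the curve $\Gamma$ is parametrized by $(s,\ c_1s-c_3^2/s,\ c_3/s)$. On it, $u=2c_1s$ and $P=2c_1s^2-c_3^2$. The branch $s=\infty$ gives $\hat\alpha=1$. The branch $s=0$ is centred on $A$ and gives $\hat\gamma=1$, at the value $t=-c_3^2$ which moves with $m$. Here $\hat\beta=0$ and $\pol(V)=2$.
\end{example}

\section{Relations between local vanishing cycles}\label{s:relations}

In this section $\Sigma:=\Sigma(\cH)$ is finite, but $\cH$ need not be admissible. By \eqref{eq:fibre}, the closure $S$ of $\Sing P\m V$ meets $\cH$ only in $\Sigma$, and so $\dim S\le1$. We refer to \cite{GM, Le} for local conic structures and Milnor--L\^e fibrations, and to \cite{Di} for perverse sheaves.

\subsection{Twisted cohomology.}

Fix a transcendental number $\theta$, and let $\cK$ be the rank one local system on $\bC^*$ with monodromy $\theta$. For a hyperplane $\cH'=\{\ell'=0\}$, let $\cL$ be the pull-back of $\cK$ to $U\m\cH'$ by $f/\ell'^d$. Cohomology has coefficients in $\cL$ unless otherwise indicated.

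The numbers $\theta^{\pm1}$ are not eigenvalues of any integer matrix. By the Wang sequence, a space fibred over a punctured disk centred at $0$, with fibre of finite homotopy type, has no cohomology with coefficients in the pull-back of $\cK$.

Let $j:U\m\cH'\to\bP^n$ be the inclusion. Then
\begin{equation}\label{eq:clean}
j_!\cL=Rj_*\cL\quad\text{outside }\Sigma(\cH').
\end{equation}
At a point of $V\m\cH'$ this follows from the Milnor fibration and the preceding remark. At a point of $\cH'\m\Sigma(\cH')$, the space $U\m\cH'$ is locally a product with a punctured disk, on which the monodromy is $\theta^{-d}\ne1$.

If $\Sigma(\cH')=\emptyset$, it follows that $H^*_c(U\m\cH')=H^*(U\m\cH')$. Since $U\m\cH'$ is smooth and affine, this cohomology is concentrated in degree $n$. Its dimension is $\pol(V)$, by \eqref{eq:DP}.

Choose small disjoint closed Milnor balls $B_p$, for $p\in\Sigma$, in the chart $m\ne0$. Let $\cN\subset\check\bP^n$ be a small ball around $\cH$. Its members are transversal to the strata of $V$ outside the balls, and to the induced strata on the spheres $\partial B_p$. The set $\cN^\circ:=\{\cH'\in\cN\mid\Sigma(\cH')=\emptyset\}$ is connected, and it contains $\{\ell=\eta m\}$ for small $\eta\ne0$. For $\cH'\in\cN^\circ$ put
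\[ M:=U\m\cH,\qquad M_p:=M\cap B_p,\qquad M':=U\m\cH',\qquad M'_p:=M'\cap\mathring B_p. \]
By Thom's isotopy lemma, the pairs $(M',M'_p)$ form a locally trivial family over $\cN^\circ$. Finally, for $0<\eta\ll\delta\ll1$, put
\[ T_p:=B_p\cap\{y=\eta,\ 0<|g|\le\delta\}. \]

\begin{lemma}\label{l:local}
The restriction $H^{n-1}(M_p)\to H^{n-1}(T_p)$ is injective. The cohomology $H^*_c(M'_p)$ is concentrated in degree $n$, and has dimension $\alpha_p(V,\cH)$.
\end{lemma}

\begin{proof}
The set $T_p$ is a deformation retract of $(B_p\cap\{y=\eta\})\m V$. By Thom's condition, the proper map $g:T_p\to\{0<|g|\le\delta\}$ has no critical points on $\partial B_p$. Its interior critical points are isolated, with total Milnor number $\alpha_p(V,\cH)$. The preimage of a very small punctured disk has no twisted cohomology. So $H^*(T_p)$ is concentrated in degree $n-1$, and has dimension $\alpha_p(V,\cH)$.

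Up to homotopy we may replace $B_p$ by $B_p\cap y^{-1}(D)$, where $D$ is a small disk containing $\eta$. Then $M_p$ is fibred over $D\m\{0\}$ with fibre homotopy equivalent to $T_p$. The Wang sequence gives the first claim.

For the second claim we may take $\cH'=\{y=\eta\}$. By Poincar\'e duality it is enough to treat ordinary cohomology, with $\theta$ replaced by $\theta^{-1}$. The direct image $Ry_*\cL$ on $D\m\{\eta\}$ has zero stalk at $0$, since $B_p\m V$ has no twisted cohomology. Elsewhere it is a local system of rank $\alpha_p(V,\cH)$, placed in degree $n-1$. Up to homotopy, $D\m\{0,\eta\}$ is obtained from a punctured neighbourhood of $0$ by attaching one $1$-cell. The claim follows.
\end{proof}

Let $R:=H^{n-1}(M)$, and let $\res_p:R\to H^{n-1}(M_p)$ be the restriction. The next statement identifies $R$ with the space of relations between the local vanishing cycles.

\begin{proposition}\label{p:sequence}
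There is an exact sequence
\begin{equation}\label{eq:seq}
0\to R\xrightarrow{\ \partial\ }\bigoplus_{p\in\Sigma}H^n_c(M'_p)\xrightarrow{\ \sum e_p\ }H^n_c(M')\to H^n(M)\to0,
\end{equation}
where $e_p$ is the extension by zero, and the $p$-component of $\partial$ factors through $\res_p$. Moreover,
\begin{equation}\label{eq:dual}
\pol(V)\ge\alpha(V,\cH)+\sum_{p\in\Sigma}\rank\res_p-2\dim R .
\end{equation}
\end{proposition}

\begin{proof}
Let $O:=\bP^n\m\bigcup_p\mathring B_p$. The triples $(O,O\cap V,O\cap\cH')$ form a trivial family over the whole of $\cN$. So $H^*(O,j_!\cL)$ is the same for $\cH'$ and for $\cH$. By \eqref{eq:clean} and the conic structure of the balls, it equals $H^*(M)$. In the same way $H^*(\partial B_p,j_!\cL)=H^*(M_p)$. By Lemma \ref{l:local}, the long exact sequence of the pair $(\bP^n,O)$, for the sheaf $j_!\cL$ attached to $\cH'$, reduces to \eqref{eq:seq}. The $p$-component of its connecting map factors through the restriction to $\partial B_p$.

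In particular $\pol(V)=\alpha(V,\cH)+\dim H^n(M)-\dim R$. On the other hand, \eqref{eq:clean} applied to $\cH$ gives an exact sequence
\[ R\to\bigoplus_{p\in\Sigma}H^{n-1}(M_p)\to H^n_c(M). \]
So $\dim H^n_c(M)\ge\sum_p\rank\res_p-\dim R$. Finally $\dim H^n_c(M)=\dim H^n(M)$, by Poincar\'e duality and because $\theta\mapsto\theta^{-1}$ defines an automorphism of the field $\mathbb Q(\theta)$. This proves \eqref{eq:dual}.
\end{proof}

\subsection{Relations live on the critical curves.}

Let $\cV$ be the constructible sheaf on $\Sing P\m V$ whose stalk at $x$ is the reduced cohomology $\tilde H^{n-2}(\,\cdot\,;\bC)$ of the Milnor fibre of $P$ at $x$. The \emph{ends} of a connected component of $\Sing P\m V$ are the points of $\Sigma$ in its closure. Put
\[ R_p:=\bigcap_{q\in\Sigma,\ q\ne p}\ker\res_q\ \subset R. \]

\begin{lemma}\label{l:sections}
There is an injective linear map $\rho\mapsto\tilde\rho$ from $R$ to the space of sections of $\cV$, such that:
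\begin{itemize}
\item[(a)] $\res_p\rho=0$ if and only if $\tilde\rho$ vanishes near $p$;
\item[(b)] if $\tilde\rho$ vanishes on all the connected components with at least two ends, then $\rho\in\sum_pR_p$.
\end{itemize}
If $\cH$ is admissible, then $R=0$.
\end{lemma}

\begin{proof}
Let $\bX:=\{(x,t)\in\bP^n\times\bC^*\mid f=t\ell^d\}$, with the proper projection $\tau:\bX\to\bC^*$. The graph of $P$ gives an affine open embedding $\iota:M\to\bX$, with complement $\bX^\infty=(V\cap\cH)\times\bC^*$. For $t\ne0$, let $\Phi_t$ be the complex of vanishing cycles of $R\iota_*\bC_M$ for the function $\tau-t$. We index it so that its stalks on $M$ are the reduced cohomology of the Milnor fibres. Then $\Phi_t[n-1]$ is perverse on $X_t$.

We claim that $\Phi_t$ is supported on $S\cup\Sigma$. Let $x\in(V\cap\cH)\m\Sigma$. Take affine coordinates $(x',y)$ at $x$ with $\cH=\{y=0\}$, in which $\bX$ is given by $g=ty^d$. By Thom's condition and transversality, $\|\nabla_{x'}g\|\ge c\|\nabla g\|\ge c'|g|^\vartheta$ near $x$. The vector field
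\[ \frac{\partial}{\partial t}+\frac{y^d}{\|\nabla_{x'}g\|^2}\sum_i\overline{\Bigl(\frac{\partial g}{\partial x'_i}\Bigr)}\frac{\partial}{\partial x'_i} \]
is tangent to $\iota(M)$ and preserves $y$. Its second summand is $O(|y|^{d(1-\vartheta)})$ near $(x,t)$. Its flows therefore extend continuously to $\bX^\infty$, and they trivialize $\tau$ on the pair $(\bX,\bX^\infty)$ near $(x,t)$. This proves the claim.

Since its support has dimension at most $1$, the complex $\Phi_t$ has no cohomology sheaves in degrees less than $n-2$. Its cohomology sheaf $\cV_t$ in degree $n-2$ has no non-zero section with finite support. It agrees with $\cV$ on $\Sing P\cap X_t$. For a small disk $D_t$ centred at $t$, and $t'\in\partial D_t$, we get
\[ H^{n-1}\bigl(P^{-1}(D_t),P^{-1}(t');\bC\bigr)=\mathbb H^{n-2}(X_t,\Phi_t)=H^0(X_t,\cV_t). \]

On $T_p$ we have $P=g/\eta^d$, with values in the punctured disk of radius $\delta/\eta^d$. Fix $\eta$ so small that this disk contains the non-zero atypical and critical values of $P$. Let $\Lambda$ consist of these values and of the critical values of $P$ on all the $T_p$. Inside this disk, join the disks $D_t$, $t\in\Lambda$, to a very small punctured disk $D_0^*$ by disjoint paths. Since $P^{-1}(D_0^*)$ has no twisted cohomology, excision gives
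\[ R\simeq\bigoplus_{t\in\Lambda}H^0(X_t,\cV_t). \]
Restriction to the affine part defines $\tilde\rho$. There are no sections with finite support, so the map is injective, and $R=0$ if $S$ is finite.

(a) The same disks and paths decompose $H^{n-1}(T_p)$, compatibly with the restriction from $M$. The result is the sum, over the critical points $z$ of $P_{|T_p}$, of the groups $\tilde H^{n-2}$ of the Milnor fibres of $P_{|T_p}$. The $z$-component of $\rho_{|T_p}$ is obtained by restriction from the Milnor fibre of $P$ at $z$. If $z\notin S$, it is zero. If $z\in S$, then $z$ is a general point of a branch of $S$ at $p$, and the slice is transversal to that branch. So the restriction is an isomorphism, and the $z$-component is the germ of $\tilde\rho$ at $z$. Every branch of $S$ at $p$ meets $T_p$, and $\cV$ is locally constant on the punctured branch. Now (a) follows from Lemma \ref{l:local}.

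(b) Let $S_p$ be the union of the closures of the connected components whose only end is $p$. These sets are closed and pairwise disjoint. By hypothesis, the sections of the $\cV_t$ which represent $\rho$ are supported on $\bigcup_pS_p$. So $\rho=\sum_p\rho_p$, with $\tilde\rho_p$ supported on $S_p$. By (a), $\rho_p\in R_p$.
\end{proof}

\begin{definition}
For $p\in\Sigma$, let $r_p(V,\cH)$ be the rank of $e_p:H^n_c(M'_p)\to H^n_c(M')$. It does not depend on $\cH'\in\cN^\circ$.
\end{definition}

\begin{lemma}\label{l:persist}
If $\cH_1\in\cN$ is admissible and $q\in\Sigma(\cH_1)\cap B_p$, then $r_p(V,\cH)\ge\alpha_q(V,\cH_1)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{p:sequence} to $\cH_1$, with a ball $B\subset B_p$ centred at $q$, and with $\cH'\in\cN^\circ$ close to $\cH_1$. By Lemma \ref{l:sections} there are no relations. So $H^n_c(M'\cap\mathring B)\to H^n_c(M')$ is injective, of rank $\alpha_q(V,\cH_1)$. This map factors through $H^n_c(M'_p)$.
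\end{proof}

\section{Collinear special points, and lower bounds}\label{s:line}

\subsection{Hyperplanes in codimension two.}

For the hyperplanes considered below, relations involving several points may exist. We show that their loss is compensated in \eqref{eq:dual}.

\begin{proposition}\label{p:codim2}
Let $T\subset\check\bP^n$ be irreducible of codimension $2$, and let $\cH\in T$ be general. If $\Sigma(\cH)$ is finite, then
\[ \pol(V)\ge\sum_{p\in\Sigma(\cH)}r_p(V,\cH). \]
\end{proposition}

\begin{proof}
We first prove that \emph{a section of $\cV$ which vanishes at one point vanishes on the connected component of that point.} Let $x\in\Sing P\m V$. By Lemma \ref{l:contact} and the splitting lemma, there are local coordinates in which
\[ P-P(x)=G(z_1,z_2)+z_3^2+\dots+z_n^2. \]
Here $G\not\equiv0$, since $\dim S\le1$. By the Sebastiani--Thom isomorphism \cite{Ms}, $\cV$ is locally the sheaf of the groups $\tilde H^0$ of the Milnor fibres of $G$. Write $G=G_1^k$, where $k$ is the greatest common divisor of the multiplicities of the factors of $G$. The Milnor fibre of $G$ at $x$ has $k$ connected components, which are levels of $G_1$. Each of them meets the Milnor fibre at any nearby point $x'$ of $\{G=0\}$. Hence $\cV_x\to\cV_{x'}$ is injective. So the set where a section vanishes is both open and closed.

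Next, $\partial$ maps $R_p$ injectively into $\ker e_p$. Therefore
\begin{equation}\label{eq:Rp}
\dim R_p\le\alpha_p(V,\cH)-r_p(V,\cH).
\end{equation}
Also $\res_p$ is injective on $R_p$, and the sum of the $R_p$ is direct.

Let $Z_1,\dots,Z_s$ be the connected components of $\Sing P\m V$ with at least two ends. Let $R^i\subset R$ consist of the $\rho$ such that $\tilde\rho$ vanishes on $Z_1\cup\dots\cup Z_i$, so that $R^0=R$. If $p$ is an end of $Z_i$ and $\res_p\rho=0$, then $\tilde\rho$ vanishes on $Z_i$, by Lemma \ref{l:sections}(a) and the first paragraph. This has two consequences.

First, $R_p\subset R^s$, because each $Z_i$ has an end other than $p$. By Lemma \ref{l:sections}(b), $R^s=\bigoplus_pR_p$. Second, $R^{i-1}\cap\ker\res_p\subset R^i$ whenever $p$ is an end of $Z_i$. Hence
\[ \rank\res_p\ge\dim R_p+\sum_{i\,:\ p\in\overline{Z_i}}\dim R^{i-1}/R^i. \]
When we sum over $p$, each index $i$ occurs at least twice. So
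\[ \sum_p\rank\res_p\ge\dim R^s+2(\dim R-\dim R^s)=2\dim R-\sum_p\dim R_p. \]
Now \eqref{eq:dual} gives $\pol(V)\ge\sum_p\bigl(\alpha_p(V,\cH)-\dim R_p\bigr)$, and we conclude by \eqref{eq:Rp}.
\end{proof}

\subsection{The sum along a line.}

\begin{theorem}\label{t:line}
Let $V\subset\bP^n$ be a hypersurface which is not a cone, and let $L$ be a line which is not the closure of a stratum of $V$. Then
\[ \pol(V)\ge\sum_{p\in L\cap V}\alpha_p(V). \]
\end{theorem}

\begin{proof}
Let $T$ be the space of hyperplanes containing $L$, and let $\cH\in T$ be general. By Lemma \ref{l:contact}, the closed set $\Sigma(\cH)$ lies in $L$. Suppose that it equals $L$. Then the tangent space to the stratum at a general point of $L$ lies in all the members of $T$, so the closure of that stratum is $L$. Hence $\Sigma(\cH)$ is finite.

Let $p\in L$ be special. It is a point-stratum \cite[\S6.1]{ST1}, so $p\in\Sigma(\cH)$. A general hyperplane $\cH_1$ through $p$ is admissible \cite[Remark 4.3]{ST1}. Indeed, $\Sigma(\cH_1)=\{p\}$. Moreover the preimage under $\varphi$ of the space of hyperplanes through $p$ is given by $\sum p_i\,\partial f/\partial x_i=0$. It has dimension at most $n-1$, since $V$ is not a cone, and so its general fibre is finite.

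We can choose $\cH_1$ in $\cN$. Lemma \ref{l:persist} gives $r_p(V,\cH)\ge\alpha_p(V)$, and the theorem follows from Proposition \ref{p:codim2}.
\end{proof}

For $n\ge3$ the strata of dimension $1$ lie in $\Sing V$, and a cone has at most one isolated singular point. We obtain:

\begin{corollary}
Let $n\ge3$, and let $p\ne q$ be isolated singular points of an arbitrary hypersurface $V\subset\bP^n$. Then $\pol(V)\ge\mu_p^{\langle n-2\rangle}(V)+\mu_q^{\langle n-2\rangle}(V)$. \qed
\end{corollary}

\begin{example}[Sharpness]\label{ex:sharp}\

(a) The plane curve $x_1x_2\prod_{i=1}^k(x_1x_2-ix_0^2)=0$, $k\ge1$, has polar degree $2k$. The line $\{x_0=0\}$ is not admissible. It contains two singular points of multiplicity $k+1$, each with $\alpha_p(V)=k$. So equality holds in Theorem \ref{t:line}.

(b) Let $f=Q\prod_{i=1}^k(x_1-ix_0)$ on $\bP^3$, where $Q=x_0x_2+x_1x_3$. If $\xi=\nabla f/f$, then $\xi_0\xi_2+\xi_1\xi_3=(k+1)/Q$. So $\xi$ determines $Q$, then $x_0,x_1$, and then $x_2,x_3$. Thus $\pol(V)=1$. The $k$ planes are tangent to the quadric at $k$ distinct points of the singular line $x_0=x_1=0$, and the complex link at each of them has the homotopy type of a circle. On the closure of a stratum, the sum in \eqref{eq:line} is therefore not bounded in terms of $\pol(V)$.

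(c) The cubic surface $x_0x_1x_2+x_3^3=0$ has polar degree $2$ and three $A_2$ points. They are the only points of non-transversality of the plane $x_3=0$. So lines cannot be replaced by planes, even under condition (i).
\end{example}

We do not know whether $\sum_{p\in\Sigma(\cH)}\alpha_p(V)\le\frac32\pol(V)$ holds for all non-cones and all $\cH$ satisfying (i). By (c), no smaller constant is possible.

\section{On the singular locus of homaloidal hypersurfaces}\label{s:homaloidal}

Throughout this section, $n\ge3$ and $V$ is homaloidal and singular. Then $V$ is not a cone, and so $d\ge3$.

\subsection{Isolated singular points.}

\begin{proposition}\label{p:isolated}
If $V$ has an isolated singular point, then $V$ is projectively equivalent to $\{x_0(x_1^2+\dots+x_n^2)=0\}$.
\end{proposition}

\begin{proof}
Let the point be $p=[1:0:\dots:0]$, and now write $g=f(1,x_1,\dots,x_n)$. By \eqref{eq:max}, a general hyperplane section through $p$ has a Morse point at $p$. So $g$ is of type $A_k$ for some $k\ge1$, its quadratic part $Q$ has rank at least $n-1$, and $\|\nabla g\|\ge c\|x\|^k$ near $p$. Let $Z\subset\bP^n$ be the hypersurface defined by $f_0:=\partial f/\partial x_0$. In our chart,
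\[ f_0=d\cdot g-\sum_{i\ge1}x_i\,\partial_ig=(d-2)Q+\cdots. \]
Let $\check p=\{\xi_0=0\}\subset\check\bP^n$. We start with three observations.

\smallskip
(1) \emph{The image under $\varphi$ of each component of $Z$ has dimension at most $n-2$.} The map $\nabla g$ is open at $p$, so $\bG$ contains $\{p\}\times\check p$. The birational morphism $\bG\to\check\bP^n$ is an isomorphism over the general point of $\check p$. So no other divisor dominates $\check p$.

(2) \emph{Let $Z_1$ be a component of $Z$ through $p$. Then $\overline{\varphi(Z_1)}$ has dimension $n-2$, and each of its points is the constant value of $\varphi$ on a curve germ at $p$ in $Z_1$.} Near $p$, the closure of the graph of $\varphi_{|Z_1}$ is the blow-up of an ideal supported at $p$. Its fibre over $p$ has dimension $n-2$, so by (1) it is $\{p\}\times\overline{\varphi(Z_1)}$. The fibres of the graph over $\overline{\varphi(Z_1)}$ have positive dimension at each of their points.

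(3) \emph{Let $C\not\subset V$ be an irreducible curve germ at $p$ on which $\varphi$ has the constant value $\{y=0\}\in\check p$. Then $g=ty^d$ on $C$, with $t\ne0$. Moreover $d\le k+1$, and $d<k+1$ if $C$ is tangent to $\{y=0\}$.} Indeed, $C$ lies in the critical locus of $g/y^d$. So $\|\nabla g\|$ is comparable to $|y|^{d-1}$ on $C$, and we use $\|\nabla g\|\ge c\|x\|^k$.

\smallskip
We also note that an irreducible common factor of the reduced polynomial $f$ and of $f_0$ divides its own $x_0$-derivative. So it does not depend on $x_0$.

\smallskip
\emph{Case $k\ge2$.} We may assume that $Q$ is a non-degenerate form in $x'=(x_1,\dots,x_{n-1})$. Let $L$ be the $x_n$-axis.

The germ $(Z,p)$ is reduced, since $Q$ is. If $\partial_ng$ vanished on it, then $\partial_ng=hf_0$ for some germ $h$. The vector field $\partial_n+h\sum x_i\partial_i$ would be tangent to $V$ and non-zero at $p$, which is impossible at an isolated singularity. So $\partial_ng$ does not vanish identically on some component $Z_1$ through $p$. By (2), there is a curve germ $C$ at $p$ on which $\varphi$ is a constant hyperplane $\{y=0\}$ not containing $L$. The restriction of $g$ to this hyperplane is Morse. By the splitting lemma, $\{\dd g\wedge\dd y=0\}$ is a smooth curve with parameter $y$, on which $g$ has order $k+1$. This curve is $C$, and (3) gives $d=k+1$.

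Now let $\cH=\{y=0\}$ be general among the hyperplanes containing $L$. As $L\not\subset\Sing V$, the set $\Sigma(\cH)$ is finite, as in the proof of Theorem \ref{t:line}. Since $Q_{|\cH}$ is degenerate, $\alpha_p(V,\cH)=\mu(g_{|\cH})\ge2$. But $\hat\alpha_p\le1$ by Theorem \ref{t:main}. By \eqref{eq:compare}, there is a curve germ $C\not\subset V$ at $p$ on which $\varphi\equiv\cH$. Let $(v',v_n)$ be its tangent direction. Then $Q(v')=0$ because $C\subset Z$, and $\nabla Q(v')$ is a multiple of $\nabla y$. As $y$ is a general linear form in $x'$, this forces $v'=0$. So $C$ is tangent to $L\subset\cH$, and (3) gives $d<k+1$, a contradiction.

\smallskip
\emph{Case $k=1$.} Since $d\ge3$, observation (3) shows that the curves in (2) lie in $V$. They form a family of dimension $n-2$, so $Z_1\subset V$. The equation of $Z_1$ then does not depend on $x_0$. As $Q$ is irreducible, we get $f=QG$ with $G(p)\ne0$.

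Suppose that $\deg G\ge2$, and let $Z_2$ be a component of $\{\partial G/\partial x_0=0\}$. Then $p\notin Z_2$, so its equation depends on $x_0$, and $Z_2\not\subset V$. By \eqref{eq:DP}, the polynomial $Q^aG^b$ is homaloidal for all integers $a,b>0$. The closure of the graph of its gradient map contains $\{p\}\times\check p$, since the limit along a general direction $x$ at $p$ is $[0:\nabla Q(x)]$. So (1) holds for this polynomial too. Writing $\nabla'$ for the gradient in $x_1,\dots,x_n$, we find that
\[ a\,\frac{\nabla'Q}{Q}+b\,\frac{\nabla'G}{G} \]
is not dominant as a map from the $n$-dimensional affine cone over $Z_2$ to $\bC^n$. Its Jacobian determinant is polynomial in $(a,b)$, so it also vanishes for $(a,b)=(1,0)$. But this cone projects onto the space $\bC^n$ of the $(x_1,\dots,x_n)$, since $p\notin Z_2$, and $\nabla'Q/Q$ is dominant on $\bC^n$. This contradiction shows that $G$ is linear.
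\end{proof}

\subsection{Connectedness.}

We use the multiplicative Legendre transform \cite{EKP}. The map $x\mapsto\xi=\nabla f/f$ is birational on $\bC^{n+1}$. So $f_*(\xi):=1/f(x)$ is a rational function, homogeneous of degree $d$. Differentiating $\langle x,\xi\rangle=d$ gives $x=\nabla f_*/f_*$. Hence
\begin{equation}\label{eq:legendre}
f_*(\nabla f)=f^{d-1},\qquad f(\nabla f_*/f_*)=1/f_* .
\end{equation}
Write $f_*=\prod_ih_i^{e_i}$, with distinct irreducible $h_i$ and non-zero integers $e_i$. Let $D_i:=\{h_i=0\}$, and let $S_i\subset\bP^n$ be its dual variety.

Outside $\bigcup_iD_i$, the map $\varphi^{-1}$ is regular, with values in $U$. At a general point of $D_i$ it is regular and coincides with the Gauss map of $D_i$. So $\bG$ contains the conormal variety of $D_i$, and $S_i\subset V$ by \eqref{eq:fibre}.

\begin{proposition}\label{p:connected}
If $V$ is irreducible, then $\Sing V$ is connected.
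\end{proposition}

\begin{proof}
If $S_i\not\subset\Sing V$, then $D_i$ is the dual variety $V^\vee$. In that case $\varphi$ is a local isomorphism at a general point of $V$, and $e_i=d-1$ by \eqref{eq:legendre}.

\smallskip
\emph{Step 1. Each connected component $Y$ of $\Sing V$ contains some $S_i$.}

The variety $\bG$ is the blow-up of the Jacobian ideal, so its part over $Y$ has pure dimension $n-1$. By \eqref{eq:fibre}, this part lies in the union of the conormal bundles of the strata. So it contains the conormal bundle of some stratum $W\subset Y$. Let $\cH$ be general in the dual variety of $\overline W$. By Lemma \ref{l:contact} and biduality, $\Sigma(\cH)\subset\overline W\subset Y$.

The point $\cH$ lies on some $D_i$, and for each such $i$ the variety $S_i$ meets $\Sigma(\cH)$. Suppose that no $S_i$ lies in $Y$. Then $V^\vee$ is the only $D_i$ through $\cH$. Near a vector representing $\cH$, we can write $f_*=h^{d-1}$, with $h$ holomorphic of order $\mu\ge1$. By \eqref{eq:legendre},
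\[ f\bigl((d-1)\nabla h\bigr)=h. \]
So $\mu\ge d(\mu-1)$, which forces $\mu=1$. Then $\varphi^{-1}=[\nabla h]$ is regular at $\cH$. By the chain rule, its value there is not a singular point of $V$. This contradicts the choice of $\cH$.

\smallskip
Assume now that $\Sing V=Y_1\sqcup Y_2$, with $Y_1$ and $Y_2$ closed and non-empty. By Step 1, the sets $I_\nu:=\{i\mid S_i\subset Y_\nu\}$ are non-empty.

\smallskip
\emph{Step 2. If $i\in I_1$ and $j\in I_2$, then $D_i\cap D_j=V^\vee$.}

Let $T$ be a component of $D_i\cap D_j$, and let $\cH\in T$ be general. Then $\Sigma(\cH)$ lies in the line $L_\cH$. Choose $(p_1,\cH)$ in the conormal variety of $D_i$, and $(p_2,\cH)$ in that of $D_j$. Then $p_\nu\in\Sigma(\cH)\cap Y_\nu$.

Suppose that $\Sigma(\cH)$ is finite. Let $(q,\cH_1)$ be a general point of the conormal variety of $D_i$, close to $(p_1,\cH)$. Both $\Sigma(\cH_1)$ and the fibre of $\bG$ over $\cH_1$ reduce to $q$. So $\cH_1$ is admissible. By \eqref{eq:poles}, its polar curve $\Gamma$ passes through $q$, and so $\alpha_q(V,\cH_1)\ge1$. Lemma \ref{l:persist} gives $r_{p_1}(V,\cH)\ge1$. In the same way $r_{p_2}(V,\cH)\ge1$. Proposition \ref{p:codim2} then gives $\pol(V)\ge2$, which is false.

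Hence $\Sigma(\cH)=L_\cH$. This line meets both $Y_1$ and $Y_2$, so it is not contained in $\Sing V$. At its general points, $\cH$ is the tangent hyperplane to $V$. These lines form a family of dimension $n-2$, so they sweep out $V$, and $T=V^\vee$.

\smallskip
In particular $T:=V^\vee$ has codimension $2$, and every index $i$ belongs to $I_1$ or to $I_2$. Let $d_i:=\deg D_i$, and let $m_i\ge1$ be the multiplicity of $D_i$ along $T$.

\smallskip
\emph{Step 3. The numbers $a_\nu:=\sum_{i\in I_\nu}e_im_i$ are positive, and $a_1+a_2=d-1$.}

For general $\cH\in T$, choose coordinates such that $\cH=\{x_n=0\}$ and $L_\cH=\{x_2=\dots=x_n=0\}$. Then $(\xi_0,\xi_1)$ are coordinates on the normal space to $T$ at $\cH$. The only partial derivative of $f$ which is non-zero on $L_\cH$ is $\partial f/\partial x_n$. It restricts to a binary form $G(x_0,x_1)$ of degree $d-1$, with zero set $L_\cH\cap\Sing V$. At the point $(x_0,x_1,0,\dots,0,w)$ we have
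\begin{equation}\label{eq:expand}
f=wG+O(w^2),\qquad \frac{\partial f}{\partial x_n}=G+O(w),\qquad
\Bigl(\frac{\partial f}{\partial x_0},\frac{\partial f}{\partial x_1}\Bigr)=w\nabla G+O(w^2).
\end{equation}
The degree of $[\nabla G]:L_\cH\to\bP^1$ is the number of distinct roots of $G$ minus one, which is positive. So the lift of $\varphi$ to the blow-up of $T$ maps $V$ dominantly to the exceptional divisor over the general point of $T$. The lift is birational, hence so is this map between divisors. Therefore $[\nabla G]$ has degree $1$, and $G$ has exactly two distinct roots.

We may assume that they are $[1:0]\in Y_1$ and $[0:1]\in Y_2$, and that $G=x_0^{b_1}x_1^{b_2}$, with $b_\nu>0$ and $b_1+b_2=d-1$. Let $\Theta(\xi_0,\xi_1)$ be the initial form of $f_*$ at $\cH$, in the chart $\xi_n=1$. Substituting \eqref{eq:expand} into $f_*(\nabla f)=f^{d-1}$ gives $\Theta(\nabla G/G)=1/G$. So $\Theta$ is a constant multiple of $\xi_0^{b_1}\xi_1^{b_2}$.

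Each hyperplane of the tangent cone of $D_i$ at $\cH$ is a limit of tangent hyperplanes, so it corresponds to a point of $S_i\cap L_\cH$. Up to a constant, the initial form of $h_i$ is therefore $\xi_0^{m_i}$ for $i\in I_1$, and $\xi_1^{m_i}$ for $i\in I_2$. Hence $a_\nu=b_\nu$.

\smallskip
\emph{Step 4. Conclusion.}

Cut by a general plane $\Pi\subset\check\bP^n$. For $i\in I_1$ and $j\in I_2$, the curves $D_i\cap\Pi$ and $D_j\cap\Pi$ meet only on $T\cap\Pi$, where they have no common tangent. B\'ezout's theorem gives $d_id_j=m_im_j\deg T$. So $d_i/m_i$ takes a constant value $c_\nu$ on each $I_\nu$.

Since $V$ is not a cone, $T$ lies in no hyperplane. So $\deg T\ge2$, and the irreducible curve $D_i\cap\Pi$ is not a line. Intersecting it with the line through two points of $T\cap\Pi$ gives $d_i\ge2m_i$. Therefore
\[ d=\sum_ie_id_i=c_1a_1+c_2a_2\ge2(d-1), \]
which contradicts $d\ge3$.
\end{proof}

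\begin{theorem}\label{t:homaloidal}
Let $V\subset\bP^n$, $n\ge3$, be a homaloidal hypersurface. Then exactly one of the following holds:
\begin{itemize}
\item[(a)] $V$ is a smooth quadric;
\item[(b)] $V$ is projectively equivalent to $\{x_0(x_1^2+\dots+x_n^2)=0\}$;
\item[(c)] $\Sing V$ is connected and has positive dimension.
\end{itemize}
\end{theorem}

\begin{proof}
If $V$ is smooth, then $\pol(V)=(d-1)^n$, and we are in case (a). Suppose that $V$ is singular and not as in (b). By Proposition \ref{p:isolated}, all the irreducible components of $\Sing V$ have positive dimension. If $V$ is irreducible, then Proposition \ref{p:connected} applies.

Otherwise let $V_1,\dots,V_s$ be the components of $V$. Since $n\ge3$, each $V_i\cap V_j$ is connected, and any three of the $V_i$ meet. So $Y:=\bigcup_{i\ne j}V_i\cap V_j$ is a connected subset of $\Sing V$. Any irreducible component of $\Sing V$ lies in some $V_i$ and meets every $V_j$, hence it meets $Y$. So $\Sing V$ is connected.

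In case (b), the singular locus is the disjoint union of a point and a quadric of dimension $n-2$. So the three cases exclude each other.
\end{proof}

The hypersurface in (b) is known to be homaloidal, see \cite{FM}. Theorem \ref{t:homaloidal} contains the case $n\ge3$ of \cite[Theorem 4]{Huh}, that is, the Dimca--Papadima conjecture.

\end{document}
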